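# A short proof of global analytic well-posedness and the Newtonian limit for the compressible upper-convected Maxwell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Hu state a global existence theorem, uniform in the relaxation time $\tau$, for small analytic solutions of the compressible upper-convected Maxwell system, together with a Newtonian limit at rate $\sqrt\tau$. We derive existence, uniqueness, the uniform bounds and the rate from one linear estimate. The printed statements are false in three respects, so they cannot be proved verbatim. We prove corrected statements and show by counterexample that each correction is needed.

## 1. Introduction

Fix $A,\mu>0$ and $\gamma\ge1$. Let $p=A\rho^\gamma$ and $D(u)=\frac12(\nabla u+\nabla u^T)$. On $\mathbb R^3$ consider

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla p=\operatorname{div}(\rho S),\\
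\tau(S_t+u\cdot\nabla S-\nabla u\,S-S\,\nabla u^T)+S=2\mu D(u),
\end{cases}\tag{1.1}
$$

with $S$ symmetric. For $\tau=0$ this is a compressible Navier–Stokes system, and no datum is prescribed for $S$.

Write $\dot B^s=\dot B^s_{2,1}$, $X=\dot B^{1/2}\cap\dot B^{3/2}$ and $\Lambda=\sqrt{-\Delta}$. For $\lambda>0$ put

$$W=(\rho-1,u,\sqrt\tau S),\qquad E_0=\|e^{2\lambda\Lambda}W(0)\|_X,\qquad \ell=\min(1,\lambda),\qquad \kappa=\min(1,\Lambda).$$

Thus $\|\kappa f\|_{\dot B^{3/2}}$ is equivalent to the hybrid norm $\dot B^{5/2,3/2}_{2,1}$ of [GH]. A *solution* means a real solution with $W\in C([0,T];\dot B^{3/2})$ and $e^{\lambda\Lambda}W\in L^\infty(0,T;\dot B^{3/2})$ for all $T$.

### Previous results

Boyaval [B] obtained local solutions through a symmetric hyperbolic extension of the model. Wang, Boyaval and Hu [WBH] proved global existence and the Newtonian limit in one dimension. Newtonian limits for Maxwell laws without the upper-convected terms are proved in [Y, CWZZ]. Analytic spaces were used for incompressible Oldroyd-B fluids by Zi [Z], and for a compressible model at fixed $\tau$ by Pan [P].

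The strongest statement I know for (1.1) is Theorem 1.1 of Guan and Hu [GH]. It asserts that for $0\le\tau\le\min(1,\mu)$ and $E_0\le\varepsilon_0\lambda$ there is a unique global solution with

$$\|e^{\lambda\Lambda}W\|_{L^\infty X}+\|e^{\lambda\Lambda}(\rho-1,u,S)\|_{L^1\dot B^{3/2}}\le CE_0,\tag{1.2}$$

where $\varepsilon_0,C$ are independent of $\tau$ and $\lambda$. Their Theorem 1.4 is the Newtonian limit.

Their low-frequency estimate claims a damping rate $|\xi|$, as does the corresponding step in the arXiv version of [P]. But shear waves obey $\tau z^2+z+\mu|\xi|^2=0$, so the true rate is $|\xi|^2$. In their computation, the term $2^{-k}\langle\operatorname{div}S_k,u_k\rangle$ cannot be absorbed by $\|S_k\|^2+2^k\|u_k\|^2$ as $k\to-\infty$. Their existence proof relies on this step, because it spends the radius of analyticity at a rate at least $\|u\|_{\dot B^{3/2}}$.

### Results

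Constants depend only on $A,\gamma,\mu$.

**Theorem 1.** There are $\varepsilon_0,C>0$ with the following property. If $\lambda>0$, $0\le\tau\le1$ and $E_0\le\varepsilon_0\ell$, then (1.1) has a unique global solution, and

$$\|e^{\lambda\Lambda}W\|_{L^\infty X}+\|e^{\lambda\Lambda}(\kappa(\rho-1),\kappa u,S)\|_{L^1\dot B^{3/2}}\le CE_0.\tag{1.3}$$

**Theorem 2.** Take two solutions from Theorem 1, with relaxation times $\tau>0$ and $0$. Let $(\tilde\rho,\tilde u,\tilde S)$ be their difference and $\tilde W=(\tilde\rho,\tilde u,\sqrt\tau\tilde S)$. Then

$$\|e^{\lambda\Lambda}\tilde W\|_{L^\infty\dot B^{3/2}}\le C\|e^{2\lambda\Lambda}\tilde W(0)\|_{\dot B^{3/2}}+C\ell^{-1}\sqrt\tau,\tag{1.4}$$

$$\|e^{\lambda\Lambda}(\kappa\tilde\rho,\kappa\tilde u,\tilde S)\|_{L^1\dot B^{3/2}}\le C\|e^{2\lambda\Lambda}\tilde W(0)\|_X+C\ell^{-1}\sqrt\tau.\tag{1.5}$$

As in [GH], the initial stress may be ill-prepared. Their extra regularity assumptions on the Navier–Stokes data are not needed. Smallness of those data in $X$, which their proof also uses, follows by Fatou's lemma if they are a $\dot B^{3/2}$ limit of data as in Theorem 1.

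These statements are weaker than the printed ones in three places:

- the factor $\kappa$ in (1.3);
- the norm $X$ in place of $\dot B^{3/2}$ on the right of (1.5);
- the threshold $\varepsilon_0$ in place of $\varepsilon_0\lambda$ when $\lambda>1$.

The last restriction is already present in the proof in [GH], which takes $\varepsilon_0\lesssim1/\lambda$. None of the three changes can be undone.

**Theorem 3.**

(a) For the solution in Theorem 1, the left side of (1.2) is finite if and only if $(\rho_0-1,u_0)\in\dot B^{-1/2}$. In that case (1.2) holds with $C\|e^{\lambda\Lambda}(\rho_0-1,u_0)\|_{\dot B^{-1/2}}$ added on the right. In particular, (1.2) fails for some arbitrarily small data, for every $\lambda$ and $\tau$.

(b) The condition $\|e^{2\lambda\Lambda}\tilde W(0)\|_{\dot B^{3/2}}=O(\sqrt\tau)$ does not imply $\tilde S\to0$ in $L^1\dot B^{3/2}$.

(c) Fix $\tau\in[0,1]$. There are no $\varepsilon_0,C$ independent of $\lambda$ such that $E_0\le\varepsilon_0\lambda$ always gives a solution with $\|e^{\lambda\Lambda}W\|_{L^\infty X}\le CE_0$.

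### What is simpler

The argument of [GH] has four energy computations: high and low frequencies, for solutions and for differences. It also needs a higher-regularity theorem for Navier–Stokes and quoted paraproduct estimates, and it omits the details of compactness and uniqueness.

Here one computation covers all frequencies and all $\tau\in[0,1]$. It gives one linear estimate, Proposition 3.2. Existence, uniqueness and the Newtonian limit are then three applications of the same stability bound. No compactness or separate Navier–Stokes theory is used. The key point is that the Euler part is symmetric, so the radius need only be spent at a rate set by $(\kappa(\rho-1),\kappa u,S)$, which is integrable in time.

The tools are classical. They are the sound-speed variable [MUK], Fourier-side compensating functions [UKS], their use on dyadic shells [D], a solution-dependent radius [CGP], and commutators with an analytic weight [LO]. Everything needed is proved below. Sections 2–4 prove Theorems 1 and 2 and do not use Section 5.

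## 2. Norms and variables

Let $\varphi_k(\xi)=\varphi(2^{-k}\xi)$, $k\in\mathbb Z$, be the usual smooth radial dyadic partition of unity. We identify multipliers with their symbols. Put $\omega=1+\lambda|\xi|$. For $0\le\theta\le2$ and $s\in\{-\frac12,\frac12,\frac32\}$ define

$$\|f\|_{s;\theta}=\sum_k2^{ks}\|\varphi_ke^{\theta\omega}\hat f\|_{L^2}\approx\|e^{\theta\lambda\Lambda}f\|_{\dot B^s}.$$

By Cauchy–Schwarz, $\|f\|_{L^\infty}\lesssim\|\hat f\|_{L^1}\lesssim\|f\|_{3/2;0}$. From $|\xi|\le\kappa(1+|\xi|)\le\ell^{-1}\kappa\omega$ we get

$$\|\nabla f\|_{s;\theta}\lesssim\ell^{-1}\|\kappa\omega f\|_{s;\theta}\lesssim\ell^{-1}\|\kappa f\|_{s;\theta+1/8},\tag{2.1}$$

$$\|f\|_{3/2;\theta}\lesssim\|\kappa f\|_{1/2;\theta}+\|\kappa f\|_{3/2;\theta}.\tag{2.2}$$

**Lemma 2.1.** We have $\|fg\|_{s;\theta}\lesssim\|f\|_{3/2;\theta}\|g\|_{s;\theta}$. If $h$ is a fixed function analytic near $0$ and $\|f_1\|_{3/2;\theta},\|f_2\|_{3/2;\theta}$ are small, then

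$$\|h(f_1)g\|_{s;\theta}\lesssim\|g\|_{s;\theta},\qquad\|h(f_1)-h(f_2)\|_{s;\theta}\lesssim\|f_1-f_2\|_{s;\theta},$$

$$\|\kappa(h(f_1)-h(f_2))\|_{3/2;\theta}\lesssim\|\kappa(f_1-f_2)\|_{3/2;\theta}+\|f_1-f_2\|_{3/2;\theta}\|(\kappa f_1,\kappa f_2)\|_{3/2;\theta}.$$

*Proof.* Since $\omega$ is subadditive, it suffices to bound the convolution of $F=e^{\theta\omega}|\hat f|$ and $G=e^{\theta\omega}|\hat g|$. Let a subscript $k$ denote restriction to $2^k\le|\xi|<2^{k+1}$. Young's and Hölder's inequalities give

$$\|(F_i*G_j)_k\|_2\lesssim2^{\frac32\min(i,j,k)}\|F_i\|_2\|G_j\|_2.$$

If $|i-j|\ge3$, only $|k-\max(i,j)|\le1$ occurs. Otherwise only $k\le j+3$ occurs. Since $-\frac32<s\le\frac32$, in either case the sum of $2^{ks+\frac32\min(i,j,k)}$ over these $k$ is $\lesssim2^{3i/2+js}$. Summing over $i,j$ proves the product bound.

For the other bounds, expand $h$ in its power series and factor $f_1-f_2$ out of $f_1^n-f_2^n$. For the last one, use also that $\kappa$ is subadditive. ∎

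Set $c=\sqrt{A\gamma}$, $\alpha=(\gamma-1)/2$, $\sigma=\sqrt{\tau/(2\mu)}$, and

$$q=\int_1^\rho cr^{\alpha-1}\,dr,\qquad w=(q,u),\qquad U=(q,u,S),\qquad V=(q,u,\sigma S).$$

Then $\sqrt{p'(\rho)}=c+\alpha q$. Near $0$, the variables $q$ and $\rho-1$ are analytic functions of each other, so Lemma 2.1 transfers estimates between them.

We write $\mathcal LU=f$ for the linear system

$$q_t+c\operatorname{div}u=f_1,\qquad u_t+c\nabla q-\operatorname{div}S=f_2,\qquad\sigma^2S_t+\frac{S}{2\mu}-D(u)=\sigma f_3,$$

where $f_3=0$ if $\tau=0$. System (1.1) becomes

$$\mathcal LU=N(U):=-B(w)V+R(q,S)w,\tag{2.3}$$

with

$$B(\bar w)V=\bar u\cdot\nabla V+\alpha\bar q\,(\operatorname{div}u,\nabla q,0),\qquad R(\bar q,\bar S)w=\Big(0,\ \frac{\bar S\nabla q}{c+\alpha\bar q},\ \sigma(\nabla u\,\bar S+\bar S\,\nabla u^T)\Big).$$

Bars label coefficients and do not denote conjugation. Note that $B(\bar w)=\sum_jB_j(\bar w)\partial_j$, where the matrices $B_j$ are symmetric and linear in $\bar w$. When $\|q\|_{3/2;\theta}$ is small, Lemma 2.1 gives

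$$\|R(q,S)w\|_{s;\theta}\lesssim\|S\|_{3/2;\theta}\|\nabla w\|_{s;\theta},\qquad\|N(U)\|_{s;\theta}\lesssim\|U\|_{3/2;\theta}\|\nabla V\|_{s;\theta}.\tag{2.4}$$

## 3. The linear estimate

**Lemma 3.1.** There are $c_1>0$, independent of $\tau\in[0,1]$, and Hermitian matrices $P(\xi)$ with $|P(\xi)-I|\le|\xi|/(1+|\xi|^2)$, such that $\mathcal LU=f$ implies

$$\partial_t\langle P\hat V,\hat V\rangle+c_1(\kappa^2|\hat V|^2+|\hat S|^2)\le2\operatorname{Re}\langle P\hat f,\hat V\rangle.$$

*Proof.* The forcing adds $\hat f$ to $\hat V_t$, so we may assume $f=0$. Drop the hats, and put $r=|\xi|$ and $D=\frac i2(u\otimes\xi+\xi\otimes u)$. The equations are

$$q'=-ic\,\xi\cdot u,\qquad u'=-ic\,\xi q+iS\xi,\qquad\sigma^2S'=D-S/(2\mu).$$

Since $S$ is symmetric, $(|V|^2)'=-|S|^2/\mu$. Define

$$J=c^{-1}\operatorname{Re}\langle i\xi q,u\rangle-2\sigma^2\operatorname{Re}\langle S,D\rangle.$$

This is a Hermitian form in $V$ with $|J|\lesssim r|V|^2$. Using $2|D|^2=r^2|u|^2+|\xi\cdot u|^2$, we find

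$$
\begin{aligned}
J'&=-r^2|w|^2+\operatorname{Re}\big(c^{-1}\langle\xi q,S\xi\rangle+\mu^{-1}\langle S,D\rangle-2\sigma^2\langle S,D'\rangle\big)\\
&\le-\tfrac12r^2|w|^2+C(1+r^2)|S|^2.
\end{aligned}
$$

Set $\langle PV,V\rangle=|V|^2+\nu J/(1+r^2)$ with $\nu>0$ small. The claim follows because $r^2/(1+r^2)\approx\kappa^2$ and $\sigma\lesssim1$. The computation is also valid for $\sigma=0$. ∎

Let $\Pi_n$ be the Fourier projection onto $1/n\le|\xi|\le n$, and let $\Pi$ be either some $\Pi_n$ or the identity.

**Proposition 3.2.** There are $\delta,K_0>0$ with the following property. Let $U=\Pi U$ solve $\mathcal LU=\Pi(f-B(\bar w)V)$ on $[0,T]$, with $\bar w$ real. Let $\theta:[0,T]\to[\frac18,2]$ be absolutely continuous, and suppose

$$\|\bar w\|_{3/2;\theta}\le\delta,\qquad-\dot\theta\ge K_0\ell^{-1}\|\kappa\bar w\|_{3/2;\theta}.$$

Unless $\bar w=0$, suppose also that $\|\omega V\|_{s;\theta}$ is bounded on $[0,T]$. Then

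$$
\begin{aligned}
\sup_{[0,T]}\|V\|_{s;\theta}&+\int_0^T\Big(\|(\kappa^2V,\kappa S)\|_{s;\theta}+|\dot\theta|\,\|\omega V\|_{s;\theta}+|\dot\theta|^{1/2}\|S\|_{s;\theta}\Big)dt\\
&\lesssim\|V(0)\|_{s;\theta(0)}+\int_0^T\|f\|_{s;\theta}\,dt.
\end{aligned}\tag{3.1}
$$

*Proof.* **Energy on a shell.** Put $M_k=\varphi_ke^{\theta\omega}$, $V_k=M_kV$, $S_k=M_kS$ and $Y_k^2=\langle PV_k,V_k\rangle_{L^2}\approx\|V_k\|_2^2$. Define $\Gamma_k$ by

$$PM_kB(\bar w)V=B(\bar w)V_k+\Gamma_k.$$

By symmetry and integration by parts, $|\operatorname{Re}\langle B(\bar w)V_k,V_k\rangle|\lesssim\|\nabla\bar w\|_\infty Y_k^2$.

Multiply the inequality of Lemma 3.1 by $M_k^2$ and integrate in $\xi$. The projection drops out because $\Pi V=V$. We obtain

$$(Y_k^2)'+c_2\big(\|\kappa V_k\|_2^2+\|S_k\|_2^2+|\dot\theta|\|\omega^{1/2}V_k\|_2^2\big)\lesssim Y_k\big(\|M_kf\|_2+\|\Gamma_k\|_2+\|\nabla\bar w\|_\infty Y_k\big).$$

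On a shell, $\kappa$ and $\omega\ge1$ vary by bounded factors. By $a^2+b^2\ge2ab$, the bracket on the left is therefore $\gtrsim Y_kH_k$, where

$$H_k=\|\kappa^2V_k\|_2+\|\kappa S_k\|_2+|\dot\theta|\|\omega V_k\|_2+|\dot\theta|^{1/2}\|S_k\|_2.$$

Divide by $(Y_k^2+\epsilon)^{1/2}$, integrate in time, and let $\epsilon\downarrow0$. Here $H_k=0$ whenever $Y_k=0$; for $\tau=0$ this uses $S=2\mu D(u)$. Summing with weights $2^{ks}$ gives (3.1) with the additional term

$$\int_0^T\Big(\sum_k2^{ks}\|\Gamma_k\|_2+\|\nabla\bar w\|_\infty\|V\|_{s;\theta}\Big)dt\tag{3.2}$$

on the right. If $\bar w=0$, we are done.

**The commutator.** With $\zeta=\xi-\eta$,

$$|\hat\Gamma_k(\xi)|\lesssim\int|\eta|\,|P(\xi)M_k(\xi)-M_k(\eta)I|\,|\hat{\bar w}(\zeta)|\,|\hat V(\eta)|\,d\eta.$$

Split the matrix difference as

$$(P(\xi)-I)M_k(\xi)+\varphi_k(\xi)\big(e^{\theta\omega(\xi)}-e^{\theta\omega(\eta)}\big)+\big(\varphi_k(\xi)-\varphi_k(\eta)\big)e^{\theta\omega(\eta)}.$$

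The three pieces satisfy

$$
\begin{aligned}
|\eta|\,|P(\xi)-I|&\le\kappa(\eta)^2+\kappa(\zeta)|\eta|,\\
|\eta|\,|e^{\theta\omega(\xi)-\theta\omega(\eta)}-1|&\le|\eta|\min(1,2\lambda|\zeta|)e^{\theta\omega(\zeta)}\le2\ell^{-1}\kappa(\zeta)\omega(\eta)e^{\theta\omega(\zeta)},\\
|\eta|\,|\varphi_k(\xi)-\varphi_k(\eta)|&\lesssim\min(|\zeta|,|\eta|)\le\kappa(\zeta)(1+|\eta|).
\end{aligned}
$$

The first holds because $r/(1+r^2)$ is 1-Lipschitz and at most $1$. The second uses $e^x-1\le\min(1,x)e^x$ for $x\ge0$. The third is trivial if $|\zeta|\ge|\eta|/2$, and otherwise follows from $|\nabla\varphi_k(\xi)|\lesssim|\xi|^{-1}$.

Let $\mathbf 1_k$ be the indicator of $\operatorname{supp}\varphi_k$. Since $1+|\eta|\le\ell^{-1}\omega(\eta)$, we have shown

$$|\eta|\,|P(\xi)M_k(\xi)-M_k(\eta)I|\lesssim\big(\mathbf 1_k(\xi)+\mathbf 1_k(\eta)\big)e^{\theta\omega(\zeta)+\theta\omega(\eta)}\big(\kappa(\eta)^2+\ell^{-1}\kappa(\zeta)\omega(\eta)\big).$$

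For the term with $\mathbf 1_k(\xi)$, use the convolution bound proved in Lemma 2.1. For the term with $\mathbf 1_k(\eta)$, use $L^1*L^2\subset L^2$. Also, $\|\nabla\bar w\|_\infty\lesssim\ell^{-1}\|\kappa\bar w\|_{3/2;\theta}$ by (2.1). The integrand of (3.2) is thus

$$\lesssim\|\bar w\|_{3/2;\theta}\|\kappa^2V\|_{s;\theta}+\ell^{-1}\|\kappa\bar w\|_{3/2;\theta}\|\omega V\|_{s;\theta}\le\delta\|\kappa^2V\|_{s;\theta}+K_0^{-1}|\dot\theta|\|\omega V\|_{s;\theta}.$$

Its integral is finite, and is absorbed by the left side of (3.1) for $\delta$ small and $K_0$ large. ∎

We also take $\delta$ small enough for the uses of Lemma 2.1 below.

## 4. Proofs of Theorems 1 and 2

### The global bound

Consider $\mathcal LU_n=\Pi_nN(U_n)$ with $V_n(0)=\Pi_nV(0)$. This is an ODE for $V_n$ in $\Pi_nL^2$, locally Lipschitz on $\{\alpha\|q_n\|_\infty<c\}$. For $\tau=0$ it is an ODE for $w_n$. Drop the index $n$, and define $\theta$ by the locally Lipschitz equation

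$$\dot\theta=-K\ell^{-1}\|(\kappa w,S)\|_{3/2;\theta},\qquad\theta(0)=2.$$

As long as $\theta\ge\frac32$ and $\|w\|_{3/2;\theta}\le\delta$, (2.1) and (2.4) give

$$\|R(q,S)w\|_{s;\theta}\lesssim K^{-1}|\dot\theta|\,\|\omega V\|_{s;\theta}.$$

Apply Proposition 3.2 with $\bar w=w$ and $f=R(q,S)w$, fixing $K\ge K_0$ large enough to absorb $f$. Add the cases $s=\frac12,\frac32$ and use (2.2):

$$\sup_t\big(\|V\|_{1/2;\theta}+\|V\|_{3/2;\theta}\big)+\int\|(\kappa w,S)\|_{3/2;\theta}\,dt\le CE_0.$$

Hence $2-\theta\le CK\varepsilon_0\le\frac14$ and $\|w\|_{3/2;\theta}\le\delta/2$ when $\varepsilon_0$ is small. By continuity the two conditions never fail. So the ODE solution is global and, uniformly in $n$,

$$\sup_{t\ge0}\big(\|V\|_{1/2;3/2}+\|V\|_{3/2;3/2}\big)+\int_0^\infty\|(\kappa w,S)\|_{3/2;3/2}\,dt\lesssim E_0.\tag{4.1}$$

### Stability

**Proposition 4.1.** There is $\delta_1>0$ with the following property. Let $\theta_0\in[\frac34,\frac32]$ and $s\in\{\frac12,\frac32\}$. For $i=1,2$, let $\mathcal LU_i=N(U_i)+r_i$ on $[0,T]$, with

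$$\sup_t\|w_i\|_{3/2;\theta_0}+\int_0^T\|(\kappa w_i,S_i)\|_{3/2;\theta_0}\,dt\le\delta_1\ell.\tag{4.2}$$

Denote differences by tildes, and assume $\|\tilde V\|_{s;\theta_0-1/8}$ is bounded. Then

$$\sup_t\|\tilde V\|_{s;\theta_0-\frac12}+\int_0^T\|(\kappa^2\tilde w,\kappa\tilde S)\|_{s;\theta_0-\frac12}\,dt\lesssim\|\tilde V(0)\|_{s;\theta_0-\frac14}+\int_0^T\|\tilde r\|_{s;\theta_0-\frac14}\,dt.$$

*Proof.* We have $\mathcal L\tilde U=f-B(w_1)\tilde V$, where

$$f=-B(\tilde w)V_2+R(q_1,S_1)\tilde w+\big(R(q_1,S_1)-R(q_2,S_1)\big)w_2+R(q_2,\tilde S)w_2+\tilde r.$$

Put

$$G=\ell^{-1}\sum_i\|(\kappa w_i,S_i)\|_{3/2;\theta_0},\qquad\theta(t)=\theta_0-\tfrac14-K\int_0^tG.$$

If $8K\delta_1\le1$, then $\theta\ge\theta_0-\frac12$. By (2.1) and (4.2),

$$\|S_1\|_{3/2;\theta}\le\ell G,\qquad\|\nabla V_2\|_{3/2;\theta}\lesssim G,\qquad\|\nabla w_2\|_{3/2;\theta}\lesssim\min(1,G)\le G^{1/2}.$$

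Apply Lemma 2.1, always measuring the difference in the norm of index $s$. This gives

$$\|f\|_{s;\theta}\lesssim G\|\omega\tilde V\|_{s;\theta}+G^{1/2}\|\tilde S\|_{s;\theta}+\|\tilde r\|_{s;\theta}.$$

Since $G=|\dot\theta|/K$, the first two terms are absorbed in (3.1) for $K$ large. Fix such a $K\ge K_0$, and then take $\delta_1=\min(\delta,1/(8K))$. ∎

Decrease $\varepsilon_0$ so that (4.1) implies (4.2) with $\theta_0=\frac32$ and with $\delta_1/2$ in place of $\delta_1$.

### Existence

The approximation $U_n$ has residual $r_n=(\Pi_n-I)N(U_n)$. By (2.4) and (4.1), $\|N(U_n)\|_{1/2;3/2}$ is bounded in $L^1(0,T)$, uniformly in $n$. Since $|\xi|e^{-\omega/4}\to0$ both as $|\xi|\to0$ and as $|\xi|\to\infty$,

$$\int_0^T\|r_n\|_{3/2;5/4}\,dt\to0.$$

By Proposition 4.1 with $s=\theta_0=\frac32$, the sequence $V_n$ is Cauchy for $\sup_{[0,T]}\|\cdot\|_{3/2;1}$, for every $T$. This norm controls all spatial derivatives uniformly, so the limit solves (2.3). It satisfies (4.1) by Fatou's lemma. Lemma 2.1 converts (4.1) into (1.3).

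### Uniqueness

By interpolation, for any solution $W$ is continuous in time in the norm $\|\cdot\|_{3/2;7/8}$. Suppose a second solution agrees with ours up to time $t_0$. Near $t_0$ its variable $U$ is then well defined and continuous in $\|\cdot\|_{3/2;3/4}$.

Both solutions therefore satisfy (4.2), with $\theta_0=\frac34$, on a short interval starting at $t_0$. By Proposition 4.1 with $s=\frac32$ they agree there. Hence they agree for all time. This proves Theorem 1. ∎

### The Newtonian limit

Let $U^0=(w^0,S^0)$ be the solution with relaxation time $0$, so that $S^0=2\mu D(u^0)$. It solves the system with relaxation time $\tau$ up to the residual

$$r=\big(0,\ 0,\ \sigma(S^0_t+u^0\cdot\nabla S^0-\nabla u^0S^0-S^0(\nabla u^0)^T)\big).$$

We have $S^0_t=2\mu D(u^0_t)$, and $\|(w^0,\nabla w^0)\|_{3/2;11/8}\lesssim1$ by (2.1) and (4.1). Lemma 2.1, the equation for $u^0_t$ and (2.1) then give

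$$\|r\|_{1/2;11/8}\lesssim\sigma\|(u^0_t,S^0)\|_{3/2;11/8}\lesssim\sigma\|(\nabla U^0,S^0)\|_{3/2;11/8}\lesssim\sigma\ell^{-1}\|(\kappa w^0,S^0)\|_{3/2;3/2}.$$

By (4.1), the time integral of the right side is $\lesssim\sigma$. One more use of (2.1) gives

$$\int_0^\infty\|r\|_{s;5/4}\,dt\lesssim\ell^{-1}\sqrt\tau\qquad(s=\tfrac12,\tfrac32).$$

Apply Proposition 4.1 with $\theta_0=\frac32$. The case $s=\frac32$ gives (1.4). The sum of the two cases gives (1.5), by (2.2). In both, Lemma 2.1 and (4.1) convert between $\tilde q$ and $\tilde\rho$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

### Part (a)

*Sufficiency.* Put $S^*=e^{-t/\tau}S_0$, with $S^*=0$ if $\tau=0$. Then

$$\mathcal L(w,S-S^*)=N(U)+(0,\operatorname{div}S^*,0).$$

Proposition 3.2 with $s=-\frac12$, $\bar w=0$ and $\theta\equiv1$, together with (2.4) and (4.1), gives

$$\int_0^T\|\kappa^2w\|_{-1/2;1}\,dt\lesssim\|w(0)\|_{-1/2;1}+E_0+E_0\int_0^T\|w\|_{3/2;1}\,dt.$$

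Moreover $\|w\|_{3/2;1}\lesssim\|\kappa^2w\|_{-1/2;1}+\|\kappa w\|_{3/2;1}$. For $\varepsilon_0$ small we absorb the last integral and let $T\to\infty$. Lemma 2.1 gives the stated bound.

*Necessity.* Suppose $U\in L^1\dot B^{3/2}$. Put $v=u+\tau\operatorname{div}S$ and write $N(U)=(N_1,N_2,N_3)$. Then

$$q_t+c\operatorname{div}v=N_1+c\tau\operatorname{div}\operatorname{div}S,\qquad v_t+c\nabla q=N_2+2\mu\operatorname{div}(D(u)+\sigma N_3).$$

Call the pair of right sides $F$. By (2.4) and (4.1), $\|F\|_{\dot B^{-1/2}}\lesssim\|U\|_{\dot B^{3/2}}$, which is integrable. The acoustic operator on the left is skew-adjoint, so

$$\|\varphi_k(q,v)(0)\|_2\le\|\varphi_k(q,v)(t)\|_2+\int_0^\infty\|\varphi_kF\|_2\,dt'.$$

The first term on the right is integrable in $t$, so its lower limit at infinity is $0$. Summing with weights $2^{-k/2}$ gives $(q,v)(0)\in\dot B^{-1/2}$. Since $\tau\operatorname{div}S_0\in\dot B^{-1/2}$, we conclude that $(\rho_0-1,u_0)\in\dot B^{-1/2}$.

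*A counterexample to (1.2).* Take $\rho_0=1$, $S_0=0$ and

$$\hat u_0=\epsilon\,|\xi|^{-1}\mathbf 1_{|\xi|\le1}\,e_1.$$

Then $\|\varphi_k\hat u_0\|_2\approx\epsilon2^{k/2}$ for $k<0$. So $E_0\to0$ as $\epsilon\to0$, but $u_0\notin\dot B^{-1/2}$. The left side of (1.2) is infinite. ∎

### Part (b)

Let the Navier–Stokes solution be the rest state. Let $\phi$ be a real divergence-free Schwartz field with compact spectrum and $\|\phi\|_{\dot B^{1/2}}=1$. For $h=2^{-j}\to0$ take

$$\tau=h^2,\qquad\rho_0=1,\qquad S_0=0,\qquad u_0=\epsilon h\,\phi(hx).$$

Then $E_0\to\epsilon$ and $\|e^{2\lambda\Lambda}\tilde W(0)\|_{\dot B^{3/2}}=O(\sqrt\tau)$.

Apply the Leray projection $\mathbb P$ to the velocity equation. Lemma 2.1 and Cauchy–Schwarz give

$$\|\mathbb Pu_t\|_{\dot B^{1/2}}\lesssim\|S\|_{\dot B^{3/2}}+\|u\|_{\dot B^{3/2}}^2\lesssim\|S\|_{\dot B^{3/2}}+\|u\|_X\|\kappa u\|_{\dot B^{3/2}}.$$

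By (1.3), each dyadic block of $u$ is integrable in time. Integrating block by block as in (a), we obtain $\epsilon\lesssim\|S\|_{L^1\dot B^{3/2}}+\epsilon^2$. For fixed small $\epsilon$, the norm of $\tilde S=S$ in $L^1\dot B^{3/2}$ thus stays bounded away from $0$. ∎

### Part (c)

Suppose such constants exist. We show that an incompressible Navier–Stokes flow would then keep a compact spectrum.

Let $v_0$ be a small real divergence-free Schwartz field with spectrum in $|\xi|\le a$. For $L=2^j\to\infty$, solve (1.1) with data $(1,L^{-1}v_0(x/L),0)$, using Theorem 1 with $\lambda=1$. Set

$$(b,v,\Sigma)(t,x)=\big(L(\rho-1),\,Lu,\,L^2S\big)(L^2t,Lx).$$

For fixed $m>0$ and large $L$, the supposed statement applies with $\lambda=mL$. By uniqueness it concerns this same solution. The scale invariance of $\dot B^{1/2}$ gives

$$\limsup_{L\to\infty}\|e^{m\Lambda}(b,v,\sqrt\tau\,\Sigma/L)\|_{L^\infty\dot B^{1/2}}\le Ce^{2ma}\|v_0\|_{\dot B^{1/2}}.\tag{5.1}$$

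So $b$, $v$ and $\sqrt\tau\,\Sigma/L$ are bounded together with all their spatial derivatives. By (1.3), $\Sigma$ is bounded in $L^1_tL^\infty_x$.

With $\Omega=\operatorname{curl}v$, the rescaled equations give $\operatorname{div}v=-L^{-1}(b_t+\operatorname{div}(bv))$ and

$$\partial_t\big(\Omega+\tau L^{-2}\operatorname{curl}\operatorname{div}\Sigma\big)=\mu\Delta\Omega-\operatorname{curl}(\Omega\times v)+\operatorname{curl}g_L,$$

where

$$g_L=\frac{\Sigma\nabla b}{L+b}-\frac{\tau}{L^2}\operatorname{div}\big(v\cdot\nabla\Sigma-\nabla v\,\Sigma-\Sigma\nabla v^T\big)\to0\quad\text{in }L^1(0,T;L^\infty).$$

Thus the pairing of $\Omega(t)$ with any test function is a uniformly Lipschitz function of $t$ plus $o(1)$. By Arzelà–Ascoli, along a subsequence $\Omega$ converges locally uniformly and $v$ converges weak-$*$. The limit, still called $v$, is divergence-free, belongs to $L^\infty\dot H^{1/2}$, and solves the vorticity equation. Hence

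$$v_t=\mu\Delta v+Q(v,v),\qquad v(0)=v_0,\qquad Q(y,z)=-\mathbb P\sum_j\partial_j(y_jz).$$

Letting $m\to\infty$ in (5.1) shows that $v(t)$ has spectrum in $|\xi|\le2a$. The equation then makes $v$ smooth in time, and $v_{tt}(0)$ has spectrum in the same ball. The terms of $v_{tt}(0)$ that are linear or quadratic in $v_0$ have this property automatically. So the cubic term

$$\mathcal T(v_0)=Q(v_0,Q(v_0,v_0))+Q(Q(v_0,v_0),v_0)$$

has spectrum in $|\xi|\le2a$. By homogeneity, this holds without smallness of $v_0$.

Now take $v_*=(\sin x_2,0,\sin x_1)$. Mollify $\hat v_*$ at scale $1/n$ with an even kernel and apply $\mathbb P$. This gives admissible fields with $a=1+1/n$. The symbol of $Q$ is continuous, so passing to the limit shows that $\mathcal T(v_*)$ has spectrum in $|\xi|\le2$. But direct computation gives

$$\mathcal T(v_*)=(0,\,0,\,-\sin x_1\sin^2x_2).$$

This contains the frequency $(1,2,0)$, of length $\sqrt5>2$, a contradiction. ∎

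## References

[B] S. Boyaval, *A viscoelastic flow model of Maxwell-type with a symmetric-hyperbolic formulation*, arXiv:2212.02359.

[CGP] J.-Y. Chemin, I. Gallagher, M. Paicu, *Global regularity for some classes of large solutions to the Navier–Stokes equations*, Ann. of Math. 173 (2011).

[CWZZ] H. Chen, T. Wang, J. Zhang, H. Zhao, *Approximation of the relaxed Euler system at the level of the compressible Navier–Stokes equations*, arXiv:2610.39552.

[D] R. Danchin, *Global existence in critical spaces for compressible Navier–Stokes equations*, Invent. Math. 141 (2000).

[GH] R. Guan, Y. Hu, *Global well-posedness and Newtonian limit of the compressible upper-convected Maxwell model in analytic spaces*, arXiv:2610.30943.

[LO] C. D. Levermore, M. Oliver, *Analyticity of solutions for a generalized Euler equation*, J. Differential Equations 133 (1997).

[MUK] T. Makino, S. Ukai, S. Kawashima, *Sur la solution à support compact de l'équation d'Euler compressible*, Japan J. Appl. Math. 3 (1986).

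[P] X. Pan, *Globally analytical solutions of the compressible Oldroyd-B model without retardation*, arXiv:2305.19635.

[UKS] T. Umeda, S. Kawashima, Y. Shizuta, *On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics*, Japan J. Appl. Math. 1 (1984).

[WBH] N. Wang, S. Boyaval, Y. Hu, *Global solutions and uniform convergence stability for compressible Navier–Stokes equations with Oldroyd-type constitutive law*, arXiv:2406.14943.

[Y] W.-A. Yong, *Newtonian limit of Maxwell fluid flows*, arXiv:1303.0373.

[Z] R. Zi, *Vanishing viscosity limit of the 3D incompressible Oldroyd-B model*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 38 (2021).
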